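\documentclass[prl,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A Critical Heat Capacity for Entanglement in a Timeless Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that heat capacity decides whether a macroscopic part of a closed, zero-energy universe is entangled. For every translation-invariant finite-range spin Hamiltonian at high temperature there is a number $0<\kappa_c\le1$, given by a minimax formula, with the following property. A region carrying a fraction $\kappa<1$ of the total heat capacity approaches the fully separable states in trace norm if and only if $\kappa\le\kappa_c$. Above the threshold, macroscopic fluctuations always witness the entanglement, even at infinite temperature. Furthermore, $\kappa_c<1$ unless the Gibbs state is a mixture of product eigenstates. For Heisenberg dimers we obtain the threshold and the limiting distance from separability in closed form.
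\end{abstract}

\maketitle

\section{Introduction: the Size of the Higher Hilbert Space}

Much is known about entanglement in thermal equilibrium, and most of it concerns the Gibbs state. That state presupposes an infinite heat bath, which a closed universe does not have. Here we ask: how large must the rest of the universe be before the part we observe can be described without entanglement?

The question is prompted by Vedral \cite{Vedral}, who traced both time and temperature to one entangled state of zero energy. Time appears through the Page--Wootters construction \cite{PW}, and temperature appears when the density of states of the rest is expanded to first order. Building on \cite{WVB}, he then proposed to detect entanglement inside the thermal system through a small heat capacity, $C<C_{crit}$. This criterion is only sufficient, and it is confined to low temperatures.

We now know that no criterion can detect entanglement in a hot Gibbs state, because Bakshi, Liu, Moitra and Tang proved that such states are fully separable \cite{BLMT}. Their theorem has since been sharpened and extended to long-range interactions \cite{PZC,Kiani}. In the opposite direction, fixing an on-site conserved charge exactly can preserve entanglement at high temperature \cite{Moh,GM,NLS}. Ref.~\cite{NLS} leaves open both approximate constraints and the general fate of this entanglement in the thermodynamic limit.

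We treat the energy constraint itself, and obtain a heat-capacity criterion that is necessary and sufficient in the thermodynamic limit. It holds in every lattice dimension and needs no internal symmetry. The next section collects standard material, and the one after it states the result, Eq.~(\ref{main}). Four sections then give the proof, and the last one works out examples.

To set the scene, let a system with Hamiltonian $H$ and a rest with density of states $n_r$ share the zero-energy state of \cite{Vedral},
\begin{equation}
|\Psi\rangle\propto\sum_n\sqrt{n_r(-E_n)}\,|E_n\rangle\otimes|\phi_n\rangle .
\end{equation}
The $|\phi_n\rangle$ are orthonormal and have energies $-E_n$. We take $\ln n_r$ to be quadratic, which is one order beyond the Gibbs approximation. With $\hbar=k_B=1$, the system is then in the Gaussian ensemble \cite{CH}
\begin{equation}
\tau\propto\exp\left[-\beta H-\frac{(H-U)^2}{2\delta^2}\right].
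\label{tau}
\end{equation}
Here $U$ is the Gibbs mean energy and $C_r=\beta^2\delta^2$ is the heat capacity of the rest. Equivalently, $\tau\propto\int dt\,e^{-\delta^2t^2/2}e^{it(H-E_0)}$ with $E_0=U-\beta\delta^2$. This is the constraint $H=E_0$ imposed by averaging over a time $1/\delta$. For small $\delta$ it is a microcanonical state, and the unobserved part of the system acts as the bath.

\section{Temperature from a Finite Rest}

Suppose that each site of $\mathbb Z^d$ holds a fixed number of finite-dimensional spins. A state is \emph{separable} if it is a mixture of pure states that are products over all spins. A channel is separable if it is a sum of tensor products of single-spin completely positive maps. Such a channel preserves separability.

For a local Hermitian operator $a$, let $a_x$ be its translates and let $A_V$ be the sum of those contained in the region $V$. The Hamiltonians $H_V$ are built in this way from an operator $h$ supported on a cube, and $\rho_V$ is the Gibbs state of $H_V$. We assume that the Hamiltonian is not a constant. This means that $\sum_xh_x$, expanded in products of orthonormal Hermitian single-spin operators, contains a nontrivial product $P$ with coefficient $c_P\ne0$.

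The system is a cube $\Lambda$ of $N$ sites, with $H=H_\Lambda$ and $\rho=\rho_\Lambda$. We observe a rectangular box $X\subset\Lambda$. Superscripts denote reduced states, and $\hat A_V=(A_V-\langle A_V\rangle)/\sqrt{|V|}$. Throughout, $|\beta|\le\beta_0$, where $\beta_0>0$ is small and depends only on $h$. The constants $K,c>0$ may change from line to line but do not depend on $N$. We put $\ell=\ln^2N$ and call a quantity \emph{negligible} if it decays faster than every power of $N$.

We use the locality of temperature, proved by Kliesch {\it et al.} (Corollary 2 of \cite{Kliesch}). For finite regions $S\subset V\subset V'$ it gives
\begin{equation}
\|\rho_{V'}^S-\rho_V^S\|_1\le K|V|^2e^{-c\,\dist(S,V'\setminus V)} .
\label{loc}
\end{equation}
The Gibbs states therefore converge to a stationary, translation-invariant state $\omega$. Taking $V$ to be a union of separated neighbourhoods shows that correlations decay exponentially. It also shows that parts of $\Lambda$ at mutual distance $\ell$ are in a product state up to a negligible error. Consequently a sum of $m$ local terms has variance at most $Km$, the fourth moment of $\hat A_V$ is bounded, and $\Var(\hat A_V)\to\Gamma(a)=\Gamma(a,a)$ for growing boxes, where
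\begin{equation}
\Gamma(a,a')=\sum_x\mathrm{Re}\left[\omega(aa'_x)-\omega(a)\omega(a')\right].
\end{equation}
We write $\sigma^2=\Gamma(h)$. It is at least $c_P^2$ at $\beta=0$, and by continuity it is positive for small $\beta_0$.

The heat capacity of a region is $C_V=\beta^2\sigma^2|V|$. We take $N\to\infty$ with $|X|/N\to\theta\in(0,1]$, $\delta^2/N\sigma^2\to b\in[0,\infty)$ and $\delta\ge\ln N$. The observed share of the heat capacity is then
\begin{equation}
\kappa=\frac{\theta}{1+b}=\lim\frac{C_X}{C_\Lambda+C_r},
\end{equation}
where the first expression also applies at $\beta=0$.

We need two more estimates. For a state $\varrho$, let $\|Y\|_\varrho^2=\tr\,\varrho Y^\dagger Y$, so that $\|Y\varrho\|_1\le\|Y\|_\varrho$. Duhamel's formula gives $\|e^{iY}-e^{iY'}\|_\varrho\le\|Y-Y'\|_\varrho+\|[Y,Y']\|$ for Hermitian $Y,Y'$. Let $\hat A$ be a centred sum of $O(N)$ bounded finite-range terms, divided by $\sqrt N$. Let $\hat A'$ be the same sum with $m$ terms deleted. In any state with exponentially decaying correlations,
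\begin{equation}
\|(e^{iu\hat A}-e^{iu\hat A'})\varrho\|_1\le K(1+u^2)\sqrt{m/N}.
\label{delete}
\end{equation}
The second estimate is the central limit theorem \cite{GVV}. For some $\eta>0$, in $\rho$ and uniformly in all product states,
\begin{equation}
\left|\langle e^{iu\hat A}\rangle-e^{-u^2\Var(\hat A)/2}\right|\le K(1+|u|)^3N^{-\eta}.
\label{clt}
\end{equation}
To obtain it, cut $\Lambda$ into cubes of side $N^{1/(4d)}$ separated by corridors of width $\ell$, and delete the terms that meet a corridor. The remaining block sums commute, have size $O(N^{1/4})$, and are independent up to a negligible error. Lyapunov's estimate therefore applies.

\section{Heat Capacity as Entanglement}

Imagine that the Gibbs state is a classical mixture of product states, $\omega=\int\psi\,d\mu(\psi)$. Let $\mathcal M$ be the set of all translation-invariant probability measures $\mu$ with this property. It is convex and weakly compact, and we show below that it is not empty. Each $\mu$ splits a variance into an intrinsic and a classical part, $\Gamma(a)=Q_\mu(a)+G_\mu(a)$, where
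\begin{align}
Q_\mu(a)&=\int\sum_x\mathrm{Re}\left[\psi(aa_x)-\psi(a)\psi(a_x)\right]d\mu=\lim_V\int\Var_\psi(\hat A_V)\,d\mu ,\label{Q}\\
G_\mu(a)&=\sum_x\Cov_\mu\left[\psi(a),\psi(a_x)\right]=\lim_V\Var_\mu\left[\psi(\hat A_V)\right].
\end{align}
Both are nonnegative quadratic forms in $a$. The sum in Eq.~(\ref{Q}) is finite, so both are continuous and affine in $\mu$. Put $Q(a)=\min_\mu Q_\mu(a)$.

Call $a$ \emph{calibrated} if $\Gamma(a,h)=\sigma^2$, that is, if it responds to a change of temperature as the energy does. The critical fraction is
\begin{equation}
\kappa_c=\inf_{a\ {\rm calibrated}}\frac{\Gamma(a)-Q(a)}{\sigma^2}
=\max_{\mu\in\mathcal M}\ \inf_{a\ {\rm calibrated}}\frac{G_\mu(a)}{\sigma^2}.
\label{kc}
\end{equation}
The two expressions agree by Ky Fan's minimax theorem \cite{Fan}, since $G_\mu(a)$ is convex in $a$, and is continuous and affine on the compact convex set $\mathcal M$.

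Let $\E_N$ be the minimum of $\frac12\|\tau^X-\varrho\|_1$ over separable $\varrho$. For $0<r<1$, let $\Delta(r)$ be the total variation distance between centred Gaussians of variances $r$ and $1$. Set $\Delta(r)=0$ for $1\le r\le\infty$. Our result is the following.

{\it For $|\beta|\le\beta_0$ we have $0<\kappa_c\le1$, and for every $\kappa<1$,}
\begin{equation}
\sup_{a\ {\rm calibrated}}\Delta\!\left(\frac{\Gamma(a)-\kappa\sigma^2}{Q(a)}\right)\le\liminf\E_N\le\limsup\E_N\le\Delta\!\left(\frac{1-\kappa}{1-\kappa_c}\right).
\label{main}
\end{equation}
{\it Hence $\E_N\to0$ if $\kappa\le\kappa_c$, and $\E_N$ stays bounded away from zero if $\kappa>\kappa_c$. Moreover, $\kappa_c=1$ if and only if $Q(h)=0$. If $\kappa_c<1$ and $\kappa=1$, then $\E_N\to1$.}

In thermodynamic terms, the region remains entangled exactly when
\begin{equation}
C_\Lambda+C_r<C_{crit}=C_X/\kappa_c .
\end{equation}
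For $X=\Lambda$ this reads $\delta^2<N\sigma^2(1/\kappa_c-1)$. The system thus becomes entangled once the constraint is imposed for longer than a definite time of order $N^{-1/2}$.

We begin with the claims about $\kappa_c$. Taking $a=h$ gives $\kappa_c\le1-Q(h)/\sigma^2\le1$. Conversely, suppose that $Q_\mu(h)=0$. Positivity gives $Q_\mu(a,h)=0$, so $G_\mu(a,h)=G_\mu(h)=\sigma^2$ for calibrated $a$. The Cauchy--Schwarz inequality then gives $G_\mu(a)\ge\sigma^2$, and so $\kappa_c=1$.

To show that $\kappa_c>0$ we need a separable decomposition with extensive Fisher information. We use a cluster expansion, a route to separability also taken in \cite{KYL}. Fix a resolution of the single-spin identity into finitely many pure states that span the Hermitian operators. Taking tensor products, as in \cite{Braunstein}, any operator on a region $S$ can be written as
\begin{equation}
Y=\sum_j\alpha_jf_j(Y)\psi_j,\qquad \alpha_j>0,\quad f_j(1)=1,\quad|f_j(Y)|\le K_0^{|S|}\|Y\| .
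\label{frame}
\end{equation}
The $\psi_j$ are product states, and the linear functionals $f_j$ are real on Hermitian operators.

Group the words in the Taylor series of $e^{-zH}$ by the set of terms they use. A set of $m$ terms contributes norm at most $(e^{|z|\|h\|}-1)^m$, and its contribution factorizes over its connected components. Therefore $e^{-zH}=\sum_{\mathcal S}\bigotimes_{S\in\mathcal S}W_S(z)$, where $\mathcal S$ runs over families of disjoint connected regions. Put $w_S=2K_0^{|S|}\max_{|z|\le2\beta_0}\|W_S(z)\|$. The number of connected sets of terms through a site grows only exponentially with their size, so $\sum_{S\ni x}2^{|S|}w_S\le1$ for small $\beta_0$. Writing $W_S=(W_S+w_S)-w_S$ gives
\begin{equation}
e^{-\beta H}=\sum_{\mathcal S}Z_{\Lambda\setminus\cup\mathcal S}\bigotimes_{S\in\mathcal S}\left[W_S(\beta)+w_S\right],\qquad
Z_V=\sum_{\mathcal S\ {\rm in}\ V}\prod_{S\in\mathcal S}(-w_S).
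\label{polymer}
\end{equation}
The numbers $Z_V$ are positive by Shearer's induction \cite{Shearer}. Indeed, $Z_V=Z_{V\setminus x}-\sum_{x\in S\subset V}w_SZ_{V\setminus S}$. The induction hypothesis gives $Z_{V\setminus S}\le2^{|S|-1}Z_{V\setminus x}$, and hence $Z_V\ge Z_{V\setminus x}/2$.

Inserting Eq.~(\ref{frame}) gives $\rho=\sum_\lambda p_\lambda\psi_\lambda$ with product states $\psi_\lambda$, which recovers the separability theorem of \cite{BLMT}. Apart from the factor $1/\tr\,e^{-\beta H}$, the weight $p_\lambda$ depends on $\beta$ through at most $N$ factors $w_S+f_j(W_S(\beta))$. Each is analytic and lies within $w_S/2$ of $w_S$ on the disc $|z|\le2\beta_0$. By Cauchy's estimate, its logarithm has a bounded second derivative. The Fisher information therefore obeys
\begin{equation}
I=-\sum_\lambda p_\lambda\,\partial_\beta^2\ln p_\lambda\le\Var_\rho(H)+KN\le K'N .
\end{equation}
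Since $\partial_\beta\tr\rho A_\Lambda=-\Cov_\rho(A_\Lambda,H)$, the Cram\'er--Rao inequality gives $\Cov_\rho(A_\Lambda,H)^2\le I\,\Var_\lambda[\psi_\lambda(A_\Lambda)]$. Average the decomposition over translations and take a weak limit. This produces $\mu\in\mathcal M$ with $\Gamma(a,h)^2\le K'G_\mu(a)$ for all $a$, so $\kappa_c\ge\sigma^2/K'>0$.

\section{Thermalization without Entanglement}

We will have to join thermal blocks together without entangling them. Recovering an erased region by local operations is an established idea \cite{BK,CR}, but here the recovery must also be separable. Let $\D_S$ replace the spins in $S$ by the maximally mixed state. Given $\epsilon_0\in(0,1/2)$ and small enough $\beta_0$, we construct for each $x\in\Lambda$ a channel
\begin{equation}
R_x=r_x\D_x+\sum_Sp_{x,S}\Theta_{x,S},\qquad \sum_Sp_{x,S}\,e^{|S|}\le\epsilon_0,\qquad R_x\rho=\rho .
\label{reset}
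\end{equation}
The coefficients are probabilities, so $r_x\ge1/2$. Each $\Theta_{x,S}$ is a separable channel on a connected region $S\ni x$.

Let $v$ be the sum of the terms of $H$ that touch $x$, and put $H'=H-v$. The operator $F(s)=e^{-sH'}e^{sH}$ obeys $\dot F=v(s)F$, where $v(s)=e^{-sH'}ve^{sH'}$. As in \cite{Araki}, expand $v(s)$ in nested commutators. The $k$th commutator is a sum of at most $K^{k+1}k!$ terms of norm at most $K^{k+1}$. Each is supported on a connected set of at most $K(k+1)$ sites containing $x$. For any fixed $\alpha\ge1$, the weighted norm $\sum_S\alpha^{|S|}\|Y_S\|$ of such expansions is submultiplicative, and it is bounded on $v(s)$ for small $s$. The Dyson series then gives
\[
F\equiv F(\beta/2)=1+\sum_SF_S,\qquad \sum_S\alpha^{|S|}\|F_S\|=O(\beta),
\]
uniformly in $x$ and $\Lambda$.

Now $F\rho F^\dagger\propto e^{-\beta H'}$ is invariant under $\D_x$. Hence
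\begin{equation}
\rho-\D_x\rho=(\id-\D_x)(\rho-F\rho F^\dagger)=\sum_SM_{x,S}\,\rho ,
\label{M}
\end{equation}
where $M_{x,S}(Y)=-(\id-\D_x)\sum_{S_1\cup S_2=S}F_{S_1}YF_{S_2}^\dagger$ and $F_\emptyset=1$. These maps preserve Hermiticity and have traceless outputs. Their diamond norms satisfy $\sum_S\alpha^{|S|}\|M_{x,S}\|_\diamond=O(\beta)$.

The Choi operator of $\D_S$ is a multiple of the identity. Equation~(\ref{frame}), applied to Choi operators, therefore shows that $\D_S+M_{x,S}/w$ is a separable channel whenever $w\ge K_1^{|S|}\|M_{x,S}\|_\diamond$, for a constant $K_1$. Put $q_{x,S}=(2K_1)^{|S|}\|M_{x,S}\|_\diamond$ and $r_x=1-\sum_Sq_{x,S}$. Choose $\beta_0$ so that $\sum_S(2e)^{|S|}q_{x,S}\le\epsilon_0$. Consider the equations
\begin{equation}
R_x=r_x\D_x+\sum_S\left(r_xM_{x,S}+q_{x,S}R_S\right),\qquad R_S=\prod_{y\in S}R_y,
\label{fixed}
\end{equation}
with the product taken in a fixed order.

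Suppose that the $R_y$ on the right satisfy the first two conditions of Eq.~(\ref{reset}). Then $R_S$ is a mixture of separable channels on connected regions containing $S$, and $\D_S$ has weight at least $2^{-|S|}$ in this mixture. That weight suffices to absorb $r_xM_{x,S}$. The exponential moment of the resulting mixture is at most $\sum_Sq_{x,S}[e(1+\epsilon_0)]^{|S|}\le\epsilon_0$. The right side of Eq.~(\ref{fixed}) thus maps a nonempty compact convex set of families $(R_x)$ continuously into itself, and Brouwer's theorem supplies a solution.

By Eq.~(\ref{M}), this solution obeys $R_x\rho-\rho=\sum_Sq_{x,S}(R_S\rho-\rho)$. So $\max_x\|R_x\rho-\rho\|_1$ is at most $\max_x\sum_S|S|q_{x,S}<1$ times itself, and it must vanish. This proves Eq.~(\ref{reset}).

Next we show that for every $\Sigma\subset\Lambda$ there is a separable channel $\Phi$, acting within distance $2\ell$ of $\Sigma$, such that for all states $\varrho$
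\begin{equation}
\|\Phi\varrho-\rho\|_1\le\|\tr_\Sigma\,\varrho-\tr_\Sigma\,\rho\|_1+{\rm negligible}.
\label{sew}
\end{equation}
Apply each $R_x$ with $\dist(x,\Sigma)\le\ell$ at unit Poisson rate for a time $\ell$. This process preserves $\rho$. Follow the support $I_t$ of an observable backwards through the events, starting from $I_0=\Lambda$, as in information percolation \cite{LS}. An event $\D_x$ removes $x$. An event $\Theta_{x,S}$ adds $S$ if $S$ meets $I_t$, and otherwise does nothing.

Let $L_t$ be the mean of $\sum_{y\in I_t}e^{-\dist(y,\Sigma)/2}$. A connected set containing $x$ and $y$ has more than $\dist(x,y)$ sites. For small $\epsilon_0$, depending only on $d$, we therefore have
\[
\sum_x\sum_{S\ni y}p_{x,S}|S|e^{|S|/2}\le K\epsilon_0\sum_xe^{-\dist(x,y)/4}\le\tfrac14 .
\]
This bounds the rate at which each $y\in I_t$ creates new weight, relative to its own. Sites within $\ell$ of $\Sigma$ are removed at rate at least $1/2$, and all other sites together weigh at most $Ne^{-\ell/2}$. Hence $\dot L_t\le-L_t/4+Ne^{-\ell/2}/2$, and $I_\ell$ meets $\Sigma$ with probability at most $L_\ell\le3Ne^{-\ell/4}$.

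When $I_\ell$ misses $\Sigma$, the observable sees only $\tr_\Sigma(\varrho-\rho)$. Finally, omit the events with $|S|>\ell$, whose expected number is at most $N\ell e^{-\ell}$. The resulting channel satisfies Eq.~(\ref{sew}).

\section{Conversion of the Constraint into an Energy Filter}

Classically, a global energy constraint reduces the energy variance of a subsystem by the factor $1-\kappa$ \cite{LPV,DF}. We need this statement in trace norm for noncommuting interactions. Let $\gamma$ be the centred Gaussian measure of variance $\sigma^2$. The Gaussian of variance $(1-\kappa)\sigma^2$ has density
\begin{equation}
g_\kappa(y)=\frac{\sigma}{\sqrt{2\pi\kappa}}\int du\,e^{-u^2\sigma^2(1/\kappa-1)/2}e^{iuy}
\label{g}
\end{equation}
with respect to $\gamma$. We claim that for $\kappa<1$
\begin{equation}
\|\tau^X-g_\kappa(\hat H_X)\rho^X\|_1\to0 .
\label{filter}
\end{equation}

Equation~(\ref{tau}) gives $\tau^X\propto\int du\,e^{-u^2\delta^2/2N}\mathcal T(u)$, where $\mathcal T(u)=\tr_{\Lambda\setminus X}\,e^{iu\hat H_\Lambda}\rho$. Delete the terms that lie neither inside $X$ nor farther than $\ell$ from it. Equations~(\ref{loc}), (\ref{delete}) and (\ref{clt}) then give, after decreasing $\eta$ if necessary,
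\[
\left\|\mathcal T(u)-e^{-v_Nu^2/2}e^{iu\sqrt{|X|/N}\hat H_X}\rho^X\right\|_1\le K(1+|u|)^3N^{-\eta},\qquad v_N\to(1-\theta)\sigma^2 .
\]
The error integrated over $|u|\le N^{\eta/5}$ tends to zero. The main term gives Eq.~(\ref{g}) up to normalization, because $(b+1-\theta)/\theta=1/\kappa-1$. If $b>0$, the Gaussian factor removes all larger $u$ and we are done.

If $b=0$, then $\theta<1$. Since $\delta\ge\ln N$, the Gaussian factor still removes $|u|>t_0\sqrt N$ for any fixed $t_0>0$. It remains to show that $\mathcal T(u)$ is negligible in the intermediate range. Put $t=u/\sqrt N$.

Choose a fixed cube large enough to contain every term $h_x$ that touches the support of $P$. Place $cN/\ell^d$ translates $S_j$ of it in $\Lambda\setminus X$, at least $10\ell$ from one another, from $X$ and from the boundary. Apply the channels $R_{S_j}$, which leave $\rho$ unchanged. Except with negligible probability, their random realizations act on disjoint regions, and at least a fixed fraction of them equal $\D_{S_j}$. Let $\D$ be the product of the latter. The others are contractions in the Heisenberg picture, so for $O$ on $X$ with $\|O\|\le1$,
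\[
|\tr\,Oe^{itH}\rho|\le{\rm mean}\,\|\D(e^{itH})\|+{\rm negligible}.
\]

For the depolarized cubes, let $v_j$ be the sum of the terms touching $S_j$, and put $H'=H-\sum_jv_j$. Then $e^{itH}e^{-itH'}$ is the time-ordered exponential of $\sum_je^{isH'}v_je^{-isH'}$. By the Lieb--Robinson bound \cite{LR}, for $|t|\le t_0$ it equals $\prod_jU_j$ up to a negligible error. Here $U_j=1+itv_j+O(t^2)$ is a unitary supported within $\ell$ of $S_j$. Also, $H'$ does not act on the depolarized cubes. With $|Y|^2=Y^\dagger Y$, we have for small $t_0$
\[
|\D_{S_j}U_j|^2=1-\D_{S_j}\left(|U_j-\D_{S_j}U_j|^2\right)=1-t^2\D_{S_j}\left(|v_j-\D_{S_j}v_j|^2\right)+O(t^3)\le1-c_P^2t^2/2 .
\]
Thus $\|\mathcal T(u)\|_1\le e^{-cu^2/\ell^d}+{\rm negligible}$, which proves Eq.~(\ref{filter}).

We also record a consequence of stationarity. An operator on $X$ has zero mean commutator with $H$, so its mean commutator with $H_X$ comes only from boundary terms. Their variance is $o(N)$, and therefore
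\begin{equation}
\|[\hat H_X,\rho^X]\|_1\to0 .
\label{comm}
\end{equation}
The same holds for $\omega$ on growing boxes. Let $f\ge0$ be continuous and vanish at infinity. Approximating $\sqrt f$ by Fourier integrals shows that $f(\hat H_X)\rho^X$ approaches the positive operator $\sqrt f(\hat H_X)\rho^X\sqrt f(\hat H_X)$. Splitting a real $f$ into positive and negative parts, we obtain
\begin{equation}
\limsup\|f(\hat H_X)\rho^X\|_1\le\int|f|\,d\gamma .
\label{tv}
\end{equation}

\section{Separability below the Critical Fraction}

Suppose that $\kappa<\kappa_c$. The plan is to imitate the energy filter by reweighting the product states of an optimal $\mu$. This is a separable version of the classical simulation of a quantum statistical model \cite{Matsumoto,DKG}. We know nothing about the mixing properties of $\mu$, so we use it independently on large blocks and join the blocks afterwards.

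Put $J=\sigma^2/\kappa_c$. By Eq.~(\ref{kc}), some $\mu$ satisfies $\Gamma(O,h)^2\le JG_\mu(O)$ for all local Hermitian $O$. The functional $\Gamma(\cdot,h)$ is therefore represented by a vector of squared norm at most $J$ in the Hilbert space defined by $G_\mu$. Given $0<\epsilon<1$, approximate that vector by a local $a$, so that
\begin{equation}
J'\equiv G_\mu(a)\le J,\qquad|\Gamma(O,h)-G_\mu(O,a)|\le\epsilon\sqrt{G_\mu(O)}\quad\mbox{for all }O .
\label{riesz}
\end{equation}
Fix an integer $k$. Place in $X$ translates $B_1,\dots,B_k$ of a box $B$, at least $\ell$ from one another and from the complement of $X$, and covering all but $o(N)$ sites of $X$. We take $N\to\infty$ first, then $k\to\infty$, and finally $\epsilon\to0$.

First consider one block, on which we define the classical variable $z=\psi(\hat A_B)$. It has mean zero, variance tending to $J'$, and, by convexity, fourth moment at most $\omega(\hat A_B^4)\le K$. Let $O$ be Hermitian and supported on $B$, with $\|O\|\le1$. The following hold uniformly in $O$:
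\begin{align*}
\Gamma(O,h)/\sqrt{|B|}&=\mathrm{Re}\,\omega(O\hat H_B)+o(1),\\
G_\mu(O,a)/\sqrt{|B|}&=\int z\,\psi(O)\,d\mu+o(1),\\
G_\mu(O)/|B|&\le\Var_\mu[\psi(O)]+o(1).
\end{align*}
In the first two lines, the omitted terms within $\ell$ of $B$ have total variance $o(N)$, and the more distant ones are negligible by Eq.~(\ref{loc}). We use here that $\Cov_\mu[\psi(O),\psi(O')]=\Cov_\omega(O,O')$ when $O$ and $O'$ have disjoint supports.

For the third line, enlarge $B$ by $\ell$ on each side to a box $B'$, and split the translates of $O$ into $|B'|$ sublattices with unit cell $B'$. Within one sublattice the supports are far apart, so the variance per term is $\Var_\mu[\psi(O)]$ up to a negligible error. The triangle inequality for standard deviations, with $|B'|/|B|\to1$, gives the bound.

Equation~(\ref{riesz}) now implies
\[
\left|\mathrm{Re}\,\omega(O\hat H_B)-\int z\,\psi(O)\,d\mu\right|\le\epsilon\sqrt{\Var_\mu[\psi(O)]}+o(1).
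\]
The first term on the right is the support function of the convex set of operators $\int y\,\psi^Bd\mu$, where $y$ is real with mean zero and $\int y^2d\mu\le\epsilon^2$. By duality of the trace and operator norms, and by Eq.~(\ref{comm}), there is such a $y$ with
\begin{equation}
\left\|\int(z+y)\,\psi^Bd\mu-\hat H_B\,\omega^B\right\|_1\to0 .
\label{score}
\end{equation}

Next consider $k$ independent blocks. Write $\chi=(\omega^B)^{1/2}$ and $s=u/\sqrt k$. Any $f\in L^2(\mu)$ satisfies
\[
\left|\int f\,\psi(O)\,d\mu\right|\le\|f\|_2\,\omega(OO^\dagger)^{1/2}=\|f\|_2\,\|\chi O\|_2
\]
for all operators $O$ on $B$. Hence $\int f\psi^Bd\mu=\zeta\chi$ for an operator $\zeta$ with Hilbert--Schmidt norm $\|\zeta\|_2\le\|f\|_2$. Apply this to $f=e^{isz}-1-isz-isy$. By Eq.~(\ref{score}),
\[
\int e^{isz}\psi^Bd\mu=\xi\chi+o(1),\qquad\xi=(1+is\hat H_B)\chi+\zeta ,
\]
where $\|\zeta\|_2\le\epsilon|s|+O(s^2)$ and $\tr\,\zeta\chi=-s^2J'/2+O(s^3)+o(1)$.

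Compare $\xi$ with $\xi'=e^{-s^2(J'-\sigma^2)/2}e^{is\hat H_B}\chi$. This operator has the same form, with a remainder $\zeta'$ that obeys the same two estimates. The three Hilbert--Schmidt products $\langle\xi,\xi\rangle$, $\langle\xi,\xi'\rangle$ and $\langle\xi',\xi'\rangle$ therefore all equal
\[
1-s^2(J'-\sigma^2)+O(\epsilon s^2)+O(s^3)+o(1),
\]
where the constant in $O(\epsilon s^2)$ does not depend on $a$. Raising them to the $k$th power shows that $\|\xi^{\otimes k}-\xi'^{\otimes k}\|_2\to0$ in our order of limits. Now multiply by $\chi^{\otimes k}$, and put $\bar z=\sum_jz_j/\sqrt k$ and $\bar H=\sum_j\hat H_{B_j}/\sqrt k$. For each $u$ we obtain
\begin{equation}
\left\|\int e^{iu\bar z}\bigotimes_j\psi_j^{B_j}\,d\mu^{\otimes k}-e^{-u^2(J'-\sigma^2)/2}e^{iu\bar H}\bigotimes_j\omega^{B_j}\right\|_1\to0 .
\label{char}
\end{equation}

This is where the threshold enters. Because $\sigma^2/\kappa>J\ge J'$, the weight
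\begin{equation}
W(\bar z)=\frac{\sigma}{\sqrt{2\pi\kappa}}\int du\,e^{-u^2(\sigma^2/\kappa-J')/2}e^{iu\bar z}
\label{weight}
\end{equation}
exists and is positive. Reweighting $\mu^{\otimes k}$ by $W$ therefore gives a separable operator. By Eqs.~(\ref{g}) and (\ref{char}) and dominated convergence, this operator approaches $g_\kappa(\bar H)\bigotimes_j\omega^{B_j}$.

Finally we join the blocks. Let $\Sigma=\Lambda\setminus\bigcup_jB_j$, and let $\varrho$ be $\bigotimes_j\omega^{B_j}$ tensored with the maximally mixed state on $\Sigma$. Equations~(\ref{loc}) and (\ref{sew}) give $\Phi\varrho\approx\rho$, where $\approx$ means equality up to $o(1)$ in trace norm. Let $\hat H^\circ$ be $\hat H_X$ with all terms within $2\ell$ of $\Sigma$ deleted. Only $o(N)$ terms are lost, and $\Phi$ does not act on the support of $\hat H^\circ$. By Eq.~(\ref{delete}),
\begin{equation}
\Phi\left[g_\kappa(\bar H)\varrho\right]\approx\Phi\left[g_\kappa(\hat H^\circ)\varrho\right]=g_\kappa(\hat H^\circ)\,\Phi\varrho\approx g_\kappa(\hat H_X)\rho .
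\end{equation}
The channel $\Phi$ and the partial trace both preserve separability, and the trace of the right side tends to one. Hence $g_\kappa(\hat H_X)\rho^X$ approaches the separable states for every $\kappa<\kappa_c$ and every $X$.

With Eq.~(\ref{filter}), this proves the upper bound in Eq.~(\ref{main}) for $\kappa<\kappa_c$. For $\kappa\ge\kappa_c$, apply Eq.~(\ref{tv}) to $g_\kappa-g_{\kappa'}$ and let $\kappa'$ increase to $\kappa_c$.

\section{Thermodynamic Witnesses of Entanglement}

Product states have an irreducible variance, and mixing cannot lower it \cite{HT,WVB}. We now turn this observation into the lower bound. Fix a calibrated $a$ and write $\hat A=\hat A_X$.

The commutator $[\hat A,\hat H_X]$ is a spatial average of local terms. Its mean in $\rho$ tends to zero by stationarity, and its variance is $O(1/N)$. The double commutators have norm $O(N^{-1/2})$. Differentiating $e^{i\lambda s\hat A}e^{i\lambda u\hat H_X}$ in $\lambda$ therefore shows that $\|e^{is\hat A}e^{iu\hat H_X}-e^{i(s\hat A+u\hat H_X)}\|_\rho\to0$. By Eq.~(\ref{clt}),
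\begin{equation}
\tr\,e^{is\hat A}e^{iu\hat H_X}\rho\to\exp\left\{-\tfrac12\left[\Gamma(a)-\sigma^2\right]s^2-\tfrac12\sigma^2(s+u)^2\right\}.
\label{joint}
\end{equation}
In other words, $\hat A$ behaves as $\hat H_X$ plus independent Gaussian noise of variance $\Gamma(a)-\sigma^2$. By Eq.~(\ref{filter}), its distribution in $\tau^X$ tends to a centred Gaussian of variance $\Gamma(a)-\kappa\sigma^2$.

Product states that look locally thermal cannot be this narrow if $\Gamma(a)-\kappa\sigma^2<Q(a)$. More precisely, for each $\epsilon>0$ there are $\epsilon'>0$ and finitely many local observables $e_j$, with spatial averages $\bar e_j$ over $X$, such that for large $N$ every product state obeys
\begin{equation}
|\psi(\bar e_j)-\omega(e_j)|\le\epsilon'\ \mbox{for all }j\quad\Longrightarrow\quad\Var_\psi(\hat A)\ge Q(a)-\epsilon .
\label{typical}
\end{equation}
Otherwise, a countable dense family of observables would give a sequence of counterexamples in which every spatial average tends to its value in $\omega$. The empirical measures of their translates would have a limit point $\mu\in\mathcal M$ with $Q_\mu(a)\le Q(a)-\epsilon$. This contradicts the definition of $Q(a)$.

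Choose a Lipschitz function $0\le\varphi\le1$ supported in $[-\epsilon',\epsilon']$, with $\varphi(0)=1$. Put $\Pi=\prod_j\varphi(\bar e_j-\omega(e_j))$. The averages $\bar e_j$ concentrate in $\rho$ and $g_\kappa$ is bounded, so Eq.~(\ref{filter}) gives $\|1-\Pi\|_{\tau^X}\to0$. In a product state each $\bar e_j$ has variance $O(1/N)$. Up to an error $O(N^{-1/2})$, therefore, $\Pi$ multiplies such a state by a number in $[0,1]$. That number is zero unless the premise of Eq.~(\ref{typical}) holds.

Now take the test $\Pi^\dagger f(\hat A)\Pi$, where $0\le f\le1$ is smooth, even, compactly supported and nonincreasing in $|y|$. In $\tau^X$, its mean tends to the average of $f$ over the centred Gaussian of variance $\Gamma(a)-\kappa\sigma^2$. In any product state, Eqs.~(\ref{clt}) and (\ref{typical}) bound its mean by the average of $f$ over the centred Gaussian of variance $Q(a)-\epsilon$, up to a uniform $o(1)$. The same bound then holds in every separable state. Letting $\epsilon\to0$, and letting $f$ approach the indicator of the best interval, proves the lower bound in Eq.~(\ref{main}).

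For $\kappa>\kappa_c$ this lower bound is positive by Eq.~(\ref{kc}). If $\kappa=1$ and $\kappa_c<1$, then $Q(h)>0$. Apply the bound with $a=h$ to a sub-box of volume fraction $\theta'<1$. Partial traces cannot increase the distance from separability, so $\liminf\E_N\ge\Delta((1-\theta')\sigma^2/Q(h))$, which tends to one as $\theta'\to1$. This completes the proof.

The argument also covers a rest whose density of states is not Gaussian. Suppose that $\tau\propto f(\hat H_\Lambda)\rho$, with $f\ge0$ bounded, continuous and not identically zero. Let $p\propto f\gamma$ be the limiting energy distribution. {\it Then $\tau$ approaches the separable states if and only if $p$ is the convolution of a probability measure with the Gaussian of variance $(1-\kappa_c)\sigma^2$.}

For sufficiency, such a $p$ is an $L^1$ limit of finite mixtures of Gaussians with variance $(1-\kappa)\sigma^2$, where $\kappa<\kappa_c$. A component with mean $m$ has density proportional to $g_\kappa(y-m/\kappa)$ with respect to $\gamma$. It is reproduced by the positive weight $W(\bar z-m/\kappa)$. Since $\hat H_\Lambda$ commutes with $\rho$, closeness in $L^1$ gives closeness in trace norm as $N\to\infty$.

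For necessity, the test $\Pi^\dagger\Pi$ shows that almost all the weight of an approximating separable mixture obeys Eq.~(\ref{typical}). Let $\tilde p$ be the characteristic function of $p$. By Eqs.~(\ref{clt}) and (\ref{joint}), the function $\tilde p(s)\exp\{[Q(a)-\epsilon-\Gamma(a)+\sigma^2]s^2/2\}$ is a limit of positive definite functions. Letting $\epsilon\to0$ and optimizing over $a$ shows that $\tilde p(s)e^{(1-\kappa_c)\sigma^2s^2/2}$ is positive definite. Bochner's theorem then supplies the required measure.

\section{Critical Temperatures}

The variance of $H$ in a product state is the sum of the squared amplitudes with which $H$ excites nonempty sets of spins. Thus $Q(h)=0$ exactly when $\omega$ is a mixture of product states for which all these amplitudes vanish, that is, of product eigenstates. In every other case $\kappa_c<1$.

For the Ising model with nonzero coupling and transverse field, a vanishing two-spin amplitude forces one spin of a bond to point along the Ising axis. The field then flips that spin, so $\kappa_c<1$.

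For the Heisenberg model $\sum_{\langle ij\rangle}\vec\sigma_i\cdot\vec\sigma_j$, the two-spin amplitude has modulus $1-\vec n_i\cdot\vec n_j$ in terms of the Bloch vectors. At $\beta=0$ this gives $Q(h)\ge d$, while $\sigma^2=3d$. For a bound in the other direction, choose one of the three coordinate axes at random and give the spins independent signs $s_i$ along it. The variable $y=3\sum s_is_j$ satisfies $\int y\psi\,d\mu=H\rho$ and has variance $3\Var_\rho(H)$. The Cauchy--Schwarz inequality gives $\Gamma(a,h)^2\le3\sigma^2G_\mu(a)$. Hence $1/3\le\kappa_c\le2/3$ at infinite temperature, in every dimension.

For Heisenberg dimers everything is explicit. Let each site hold two qubits whose singlet lies an energy $\Omega$ below the triplet. The singlet probability is $p=e^{\beta\Omega}/(3+e^{\beta\Omega})$, and $\sigma^2=\Omega^2p(1-p)$. A product state has singlet probability $x\le1/2$, and so its energy variance obeys $\Omega^2x(1-x)\ge\Omega^2x/2$. For $p\le1/2$ it follows that $Q(h)\ge\Omega^2p/2$, and hence $\kappa_c\le(1-2p)/(2-2p)$.

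Conversely, prepare each pair along a uniformly random axis, antiparallel with probability $2p$ and parallel otherwise. This gives the Gibbs state, with Fisher information $I=2\Omega^2p(1-p)^2/(1-2p)$ per site. The Cram\'er--Rao argument used above gives $\kappa_c\ge\sigma^2/I=(1-2p)/(2-2p)$. Thus $a=h$ is optimal and the two sides of Eq.~(\ref{main}) coincide:
\begin{equation}
\kappa_c=\frac{3-e^{\beta\Omega}}{6},\qquad\lim\E_N=\Delta\!\left(\frac{6(1-\kappa)}{3+e^{\beta\Omega}}\right).
\label{dimer}
\end{equation}

No high-temperature assumption is needed for this model. The Gibbs state is a product over sites, so Eq.~(\ref{loc}) is trivial and $\mathcal T(u)$ factorizes. The channel $\Phi$ can simply prepare the separable Gibbs state on $\Sigma$. Equation~(\ref{dimer}) therefore holds whenever $e^{\beta\Omega}\le3$ and $\kappa<1$. For $e^{\beta\Omega}>3$, no product state reproduces the mean singlet density, and $\E_N\to1$. At positive temperature, and for $\kappa<1/3$, the region thus remains entangled exactly when
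\begin{equation}
k_BT<\frac{\Omega}{\ln(3-6\kappa)} .
\end{equation}
This is an exact counterpart of the estimate $k_BT<\hbar\tilde\omega$ in \cite{Vedral}. As $\kappa\to0$ it reduces to the known Gibbs threshold $\Omega/\ln3$ \cite{ABV}. It diverges at $\kappa=1/3$: a region that holds a third or more of the heat capacity is entangled at every finite positive temperature.

We close with the limits of the result. It concerns full separability, in trace norm and in the thermodynamic limit, and it does not say whether the entanglement is distillable. For interacting lattices it is proved only above a fixed temperature, and Eq.~(\ref{kc}) is evaluated in closed form only for the dimers. The spins are finite-dimensional, so we draw no conclusion about gravitons or the microwave background. Within this setting, macroscopic averages and the fluctuations of one extensive observable detect the entanglement whenever it survives the limit.

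\end{document}
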